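\documentclass{amsart}
\usepackage{amssymb,tikz}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rT}{\mathrm{T}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Tor}{Tor}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{criterion}{Criterion}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{A planar counterexample to the extended Steinmann relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Feynman integral, Steinmann relations, Nilsson class, vanishing cycles}

\begin{abstract}
We show that the extended Steinmann relations do not hold for all planar Feynman integrals. The four-loop prism, with massless propagators and four off-shell legs, is finite in dimension four, and one of its analytic continuations has a nonzero double discontinuity in the overlapping channels $s$ and $t$.
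\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The Steinmann relations \cite{Ste,CS} forbid a double discontinuity in two overlapping channels in the physical region. The \emph{extended} Steinmann relations of \cite{CDD} require the same on every sheet of the analytic continuation. They are conjectural, and they are a main constraint in the bootstrap of planar amplitudes. We give their precise meaning in Section~\ref{sec:vanishing}.

They have been checked for many individual planar integrals with massless propagators. These include the one-loop hexagon \cite{HMM}, two-loop families with five legs \cite{AIM}, with six legs \cite{LMP} and with four off-shell legs \cite{HLM}, the box ladders at all loop orders, and several other finite integrals up to four loops \cite{HLY}. On the other hand, they fail for some non-planar two-loop integrals \cite{AIPT}. The question is thus whether planarity implies them. To our knowledge, neither a proof nor a planar counterexample was available. (Channels made of two massless particles are always left aside, since the ordinary relations can already fail there, see \cite{HLMP}. The adjacency conditions found to fail in \cite{HLT} concern letters that are not channels.)

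We answer this question in the negative (Theorem \ref{th:main}). The counterexample is the scalar integral $I$ of the triangular prism, with unit powers of the propagators and no numerator. It converges in dimension four and satisfies the ordinary Steinmann relation. We exhibit a linear combination of its branches whose double discontinuity in $t$ and $s$ is equal to
\[
\frac{4\pi^2}{\sqrt{(m_1^2-m_2^2+m_3^2-m_4^2)^2-4st}}.
\]
The proof does not require computing $I$. It runs as follows.
\begin{itemize}
\item
The branches of a function $f$ of Nilsson class are governed by the ideal $\Ann f$ of differential operators with polynomial coefficients that annihilate it. We prove in Section \ref{sec:criterion} the following way of detecting a logarithmic term on a remote sheet.

\begin{criterion}
Let $f$ be of Nilsson class on $\CC^N$. Let $t$ be a positive semi-definite quadratic form of rank $\geq3$ on $\RR^N$, with kernel $Y$. Let $Q$ be a differential operator with constant coefficients whose principal symbol vanishes at no nonzero real covector conormal to $Y$. Let $v$ be holomorphic on a ball $B\subset\CC^N$ centered at $x^o\in Y$. Assume that each element of $\Ann(Qf)$ annihilates the distribution $Q(v\log t)$ on a real neighbourhood of $x^o$.

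Then, at a very general point of $B\cap\{t=0\}$, some linear combination of branches of $f$ differs from $v\log t$ by a holomorphic function.
\end{criterion}

\item
Such a coefficient $v$ is a section of the vanishing cycle sheaf of $f$ along $t=0$. The extended Steinmann relation says that this sheaf has no monodromy around $s=0$. It is therefore enough to follow the single function $v$ along the divisor $t=0$. This is the content of Section \ref{sec:vanishing}.

\item
For the prism, a product $Q$ of two Laplace operators reduces $I$ to a product of one-loop triangles, in the manner of \cite{DHSS}. An integration over a torus shows that $\Ann(QI)$ annihilates an explicit delta function. The Criterion then applies with $v$ the mean value of a harmonic function along a segment. This mean value is a logarithm, and one of its determinations is singular at $s=0$. These computations occupy Section \ref{sec:prism}.
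\end{itemize}

The use of holonomic systems and microlocal analysis for Feynman integrals goes back to the school of Sato, see \cite{KK}. Note that the prism is not dual conformally invariant, and that our argument uses four off-shell legs. We do not decide the question for dual conformal integrals, for the amplitudes of planar $\mathcal N=4$ super-Yang-Mills theory, or for fewer than eight massless legs.

\section{A criterion for the occurrence of a logarithmic term}\label{sec:criterion}

Let $\cO$ be the ring of polynomials on $\CC^N$ and let $\cD$ be the Weyl algebra. Let $f$ be a multivalued holomorphic function on the complement of an algebraic hypersurface $Z$, which we are free to enlarge. Recall that $f$ is of \emph{Nilsson class} if its branches span a finite-dimensional vector space $\cV$ and have moderate growth along $Z$ and at infinity. All branches have the same annihilator $\Ann f\subset\cD$. We will use two classical properties (see \cite{Nil,Del}).

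Firstly, near a smooth point $p$ of $Z$, where $Z$ has the equation $t=0$, each $\varphi\in\cV$ is in a unique way a finite sum
\begin{equation}\label{eq:expansion}
\varphi=\sum_{\alpha,k}\varphi_{\alpha,k}\,t^\alpha(\log t)^k.
\end{equation}
Here $\alpha$ runs over a fixed set of representatives of $\CC/\mathbb Z$ containing $0$, and $\varphi_{\alpha,k}$ is meromorphic at $p$ with poles on $Z$ at most.

Secondly, let $\varphi_1,\dots,\varphi_n$ be a basis of $\cV$. There are monomials $P_1=1,P_2,\dots,P_n$ in the partial derivatives such that $\det(P_i\varphi_j)\neq0$, and for each $P\in\cD$ there are \emph{rational} functions $a_i$ such that
\begin{equation}\label{eq:rational}
P\varphi=\sum_ia_iP_i\varphi\quad\text{for all }\varphi\in\cV.
\end{equation}

A point of an irreducible variety is \emph{very general} if it lies outside a suitable countable union of proper subvarieties. Such points are dense for the usual topology.

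\begin{proposition}\label{prop:lift}
Let $H=\{t=0\}$ be an irreducible component of $Z$, with $t$ an irreducible polynomial, and let $p$ be a very general point of $H$. Let $w=v\log t$, with $v$ holomorphic at $p$. If $Pw$ is holomorphic at $p$ for each $P\in\Ann f$, there exists $\varphi\in\cV$ such that $\varphi-w$ is holomorphic at $p$.
\end{proposition}

\begin{proof}
Set $\mathfrak a=\Ann f$ and $M=\cD/\mathfrak a$. Let $\mathfrak m\subset\cO$ be the ideal of $p$ and set $\CC_p=\cO/\mathfrak m$. Since $M\simeq\cD f$ consists of functions, multiplication by $t$ is injective on $M$. Hence
\[
\Tor_1^{\cO}(\CC_p,M)=\Tor_1^{\cO/t\cO}(\CC_p,M/tM).
\]
The module $M/tM$ is the union of an increasing sequence of finitely generated $\cO/t\cO$-modules, each of which is free on a dense Zariski open subset of $H$. Since $\Tor$ commutes with such unions, the above space is zero for $p$ very general. It follows that $\mathfrak a/\mathfrak{ma}\to\cD/\mathfrak m\cD$ is injective.

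The linear form $P\mapsto(Pw)(p)$ on $\mathfrak a$ vanishes on $\mathfrak{ma}$. It thus extends to $\cD/\mathfrak m\cD$, which has the monomials $\partial^\beta$ as a basis. In other words, there is a formal power series $b$ at $p$ such that $(Pb)(p)=(Pw)(p)$ for all $P\in\mathfrak a$. Applying this to the operators $\partial^\beta P$, we find that $Pb$ is the Taylor series of $Pw$. So $\mathfrak a$ annihilates $w-b$.

The finite sums \eqref{eq:expansion} with formal coefficients form a differential integral domain, whose fraction field has $\CC$ as its field of constants. After clearing denominators, the relations \eqref{eq:rational} are given by elements of $\mathfrak a$, so they hold for $w-b$. The vector $(P_i(w-b))_i$ is therefore a solution of the first-order system of which $(P_i\varphi_j)$ is a fundamental matrix. Hence $w-b=\sum_jc_j\varphi_j$ with $c_j\in\CC$. By uniqueness of the expansion, $b$ converges, and $\varphi=w-b$ has the desired property.
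\end{proof}

\begin{proof}[Proof of the Criterion]
The quadric $H=\{t=0\}$ is irreducible, and we can assume that it is contained in $Z$. Let $P\in\Ann f$. The operator $\operatorname{ad}Q$ lowers the degree of the coefficients, so that $(\operatorname{ad}Q)^m(P)=0$ for some $m\geq1$. Then
\[
Q^mP=\sum_{j=0}^{m-1}\binom mj(\operatorname{ad}Q)^j(P)\,Q^{m-j}=\widetilde PQ
\]
for some $\widetilde P\in\cD$, and $\widetilde P$ annihilates $Qf$. By assumption, the distribution $u=P(v\log t)$ thus satisfies $Q^mu=0$ near $x^o$.

The analytic wave front set of $u$ is contained in that of $\log t$, hence in the conormal bundle of $Y$. By Sato's theorem \cite[Th.\,8.6.1]{Hor}, near $x^o$ it is also contained in the characteristic set of $Q^m$. These two sets are disjoint, so $u$ is real analytic near $x^o$.

Away from $Y$ we have $u=a\log t+b/t^\ell$, with $a,b$ holomorphic on $B$. As $u$ extends holomorphically to a complex neighbourhood of $x^o$, we find that $a=0$ and that $t^\ell$ divides $b$ near $x^o$. Since $H$ is a cone with vertex $x^o$, each irreducible component of $H\cap B$ contains $x^o$, so $t^\ell$ divides $b$ on $B$. We have shown that $P(v\log t)$ is holomorphic on $B$ for each $P\in\Ann f$, and Proposition \ref{prop:lift} applies.
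\end{proof}

\section{The extended Steinmann relation and the vanishing cycle sheaf}\label{sec:vanishing}

A planar integral with four external legs is a function of four dual points $x_1,\dots,x_4$, cyclically ordered. We write $x^2=x\cdot x$ for the standard quadratic form on $\CC^4$, and $x_{ij}=x_i-x_j$. The integral only depends on the invariants
\[
s=x_{13}^2,\quad t=x_{24}^2,\quad m_1^2=x_{12}^2,\quad m_2^2=x_{23}^2,\quad m_3^2=x_{34}^2,\quad m_4^2=x_{41}^2,
\]
which we regard as coordinates on $\CC^6$. The two overlapping channels are $s$ and $t$.

Let $f$ be of Nilsson class on $\CC^6$. We assume that its singular hypersurface $Z$ contains $\{st=0\}$ and the zero set of the Gram determinant of $x_{12},x_{23},x_{34}$. The map $(\CC^4)^4\to\CC^6$ is a locally trivial fibration over $\CC^6\smallsetminus Z$. Paths can thus be lifted, and it makes no difference whether we continue $f$ as a function of the invariants or of the points $x_i$.

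Set $H=\{t=0\}$, and let $H^o$ be the complement in $H$ of the other components of $Z$. Let $c$ be a general point of $\{s=t=0\}$, and let us fix the $m_i^2$ at their values at $c$. For $\varepsilon>0$ small, the circle $\{|s|=\varepsilon,\ t=0\}$ lies in $H^o$. For $0<\eta\ll\varepsilon$, the torus $\{|s|=\varepsilon,\ |t|=\eta\}$ does not meet $Z$. It defines two commuting monodromy operators $\rT_s,\rT_t$ on the span $\cV$ of all the branches of $f$ at one of its points.

The discontinuities in the two channels are $\rT_s-\id$ and $\rT_t-\id$. The ordinary Steinmann relation asks that their composition annihilate the physical branch. The \emph{extended Steinmann relation} asks that it annihilate every branch:
\begin{equation}\label{eq:ES}
(\rT_s-\id)(\rT_t-\id)=0\quad\text{on }\cV.
\end{equation}

We read this relation between commuting monodromies as in \cite[\S2]{Sab}. The space $\cV$ is a fibre of the local system of nearby cycles on $H^o$. The image of $\rT_t-\id$ is a sub-local system, namely the vanishing cycle sheaf of the intermediate extension across $H^o$. Then \eqref{eq:ES} means that $\rT_s$ acts trivially on this sheaf. In order to disprove it, one may pick a section anywhere on $H^o$.

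\begin{proposition}\label{prop:transport}
Assume that, at some point of $H^o$, there are $\varphi\in\cV$ and a holomorphic germ $v$ such that $\varphi-v\log t$ is holomorphic. Let $\gamma$ be a path in $H^o$ from this point to the circle $|s|=\varepsilon$. Then $v$ can be continued along $\gamma$, and $\varphi-v\log t$ remains holomorphic along $\gamma$. If the continuation of $v$ is $u\log s+u'$, with $u,u'$ holomorphic near the disc $\{|s|\leq\varepsilon,\ t=0\}$, then the continuation of $\varphi$ satisfies
\[
(\rT_s-\id)(\rT_t-\id)\varphi=(2\pi i)^2u.
\]
\end{proposition}

\begin{proof}
Let us continue $\varphi$ along a path parallel to $\gamma$, with $t$ small and constant. By uniqueness, the coefficients in \eqref{eq:expansion} are continued analytically along $\gamma$. Both the vanishing of a coefficient and the absence of a pole along $H$ persist, by the identity theorem. This gives the first assertion. It implies $(\rT_t-\id)\varphi=2\pi i\,v$, and the second assertion follows.
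\end{proof}

\section{The four-loop prism}\label{sec:prism}

We keep the notation of Section \ref{sec:vanishing} and consider the graph of Figure \ref{fig:prism}. For $x_1,\dots,x_4\in\RR^4$ pairwise distinct, its Feynman integral is
\begin{equation}\label{eq:I}
I=\frac1{\pi^8}\int_{(\RR^4)^4}\frac{\rd^4y_1\,\rd^4y_2\,\rd^4y_3\,\rd^4y_4}{y_{12}^2\,y_{23}^2\,y_{34}^2\,y_{41}^2\,y_{24}^2\,\prod_{i=1}^4(x_i-y_i)^2}.
\end{equation}

\begin{figure}[htb]
\begin{tikzpicture}[scale=.9]
\draw (-2,-1) rectangle (2,1);
\draw (-2,1)--(-.8,0)--(-2,-1) (2,1)--(.8,0)--(2,-1) (-.8,0)--(.8,0);
\draw[very thick] (-2,1)--(-2.4,1.4) (2,1)--(2.4,1.4) (2,-1)--(2.4,-1.4) (-2,-1)--(-2.4,-1.4);
\node at (-1.55,0) {$y_1$}; \node at (0,.5) {$y_2$};
\node at (1.55,0) {$y_3$}; \node at (0,-.5) {$y_4$};
\node at (-2.5,0) {$x_1$}; \node at (0,1.35) {$x_2$};
\node at (2.5,0) {$x_3$}; \node at (0,-1.35) {$x_4$};
\end{tikzpicture}
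\caption{The prism and its dual points. The thick lines are the off-shell legs.}\label{fig:prism}
\end{figure}

Let $\Delta_i$ be the Laplace operator with respect to $x_i$, and set $Q=\Delta_2\Delta_4$. We introduce the one-loop triangle $F$ and a product $K$ of two of them:
\[
F(a,b,e)=\frac1{\pi^2}\int_{\RR^4}\frac{\rd^4y}{(a-y)^2(b-y)^2(e-y)^2},\qquad
K=\frac{F(x_1,x_2,x_4)\,F(x_3,x_2,x_4)}{t}.
\]

\begin{lemma}\label{lem:laplace}
The integral $I$ converges, is of Nilsson class, and satisfies $QI=16K$.
\end{lemma}

\begin{proof}
Integrating over $y_1$ and $y_3$, we obtain
\[
I=\frac1{\pi^4}\int\frac{K(x_1,y_2,x_3,y_4)}{(x_2-y_2)^2(x_4-y_4)^2}\,\rd^4y_2\,\rd^4y_4.
\]
Since $\int|y-a|^{-3}|y-b|^{-3}\rd^4y=C|a-b|^{-2}$, H\"older's inequality gives
\[
F(a,b,e)\leq C\,\bigl(|a-b|\,|b-e|\,|e-a|\bigr)^{-2/3}.
\]
The last integrand is thus bounded by a multiple of $h_2(y_2)\,|y_{24}|^{-10/3}\,h_4(y_4)$, where
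\[
h_j(y)=|y-x_j|^{-2}\,|y-x_1|^{-2/3}\,|y-x_3|^{-2/3}.
\]
The functions $h_2,h_4$ belong to $L^{12/7}(\RR^4)$. The Hardy--Littlewood--Sobolev inequality shows that $I$ is finite and locally bounded. The equation $QI=16K$ now follows from Fubini's theorem and from $\Delta(1/x^2)=-4\pi^2\delta$. For the Nilsson property, see Appendix \ref{app:nilsson}.
\end{proof}

Let $\lambda(a,b,e)=a^2+b^2+e^2-2ab-2be-2ea$ be the K\"all\'en polynomial. We define three square roots by
\[
r_1^2=\lambda(s,m_1^2,m_2^2),\qquad r_2^2=\lambda(s,m_3^2,m_4^2),\qquad r^2=(d_1+d_2)^2-4st,
\]
where $d_1=m_1^2-m_2^2$ and $d_2=m_3^2-m_4^2$. The point $c$ being general, we can assume that $d_1$, $d_2$, $d_1+d_2$ and $m_1^2m_3^2-m_2^2m_4^2$ do not vanish there.

\begin{theorem}\label{th:main}
Let us choose the determinations of $r_1,r_2,r$ near $c$ whose values at $c$ are $d_1$, $d_2$ and $d_1+d_2$. There exists a linear combination $\varphi$ of branches of $I$ such that, near the point $(s,t)=(\varepsilon,0)$ and for a suitable determination of the logarithm,
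\[
\varphi=\frac1r\,\log\Bigl(\frac{r_1+r_2+r}{r_1+r_2-r}\Bigr)\,\log t+(\text{holomorphic function}).
\]
It satisfies
\[
(\rT_s-\id)(\rT_t-\id)\varphi=\frac{4\pi^2}{r}\neq0.
\]
In particular, the extended Steinmann relation \eqref{eq:ES} fails for some branch of the finite planar integral $I$.
\end{theorem}

\begin{remark}\label{rem:scope}
The physical branch of $I$ does satisfy the ordinary relation (see Appendix \ref{app:ordinary}). The branch point at $s=0$ in the theorem is carried by an algebraic letter. Such letters have to be taken into account in the extended relations, as explained in \cite[\S3]{HLY}, and \eqref{eq:ES} does so automatically. Splitting each leg into two massless ones turns $I$ into a massless eight-point integral, for which $s$ and $t$ are four-particle channels. Since $I$ is the term of order zero of its dimensional regularization, the relations also fail for the Laurent expansion of the latter.
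\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
We will apply the Criterion on $\CC^N=(\CC^4)^4$, with $t=x_{24}^2$ and $Y=\{x_2=x_4\}$. The covectors conormal to $Y$ are the $(0,\nu,0,-\nu)$, and the principal symbol of $Q$ takes the value $|\nu|^4$ there. Let $x^o\in Y$ be a real point such that $x_1^o,x_2^o,x_3^o$ are not collinear. For $(x_1,y,x_3)$ close to $(x_1^o,x_2^o,x_3^o)$, we fix a determination of
\[
g(y)=\lambda\bigl(s,(x_1-y)^2,(x_3-y)^2\bigr)^{-1/2},
\]
leaving the dependence on $x_1,x_3$ implicit. We also set
\[
\kappa=\frac1{t\,\sqrt{\lambda(t,m_1^2,m_4^2)}\,\sqrt{\lambda(t,m_2^2,m_3^2)}}.
\]

\begin{lemma}\label{lem:kappa}
We have $\Ann K\subset\Ann\kappa$.
\end{lemma}

\begin{proof}
Let $z,z'$ satisfy $zz'=m_1^2/t$ and $(1-z)(1-z')=m_4^2/t$, so that $t^2(z-z')^2=\lambda(t,m_1^2,m_4^2)$. The classical formula for the triangle (see \cite{UD}) is
\[
F(x_1,x_2,x_4)=\frac1{t(z-z')}\Bigl(2\Li_2(z)-2\Li_2(z')+\log(zz')\log\frac{1-z}{1-z'}\Bigr).
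\]
Let us continue it to the region $0<z<z'<1$ and approach $(z,z')=(0,1)$. Near this point, $m_1^2$ and $m_4^2$ are equal to $z$ and $1-z'$ up to units. We use the identity $\Li_2(z')=\pi^2/6-\log z'\log(1-z')-\Li_2(1-z')$. It shows that the expression between parentheses is $-\log z\log(1-z')$, plus terms involving at most one of these two logarithms, with holomorphic coefficients. The double discontinuity of the triangle around $m_1^2=0$ and $m_4^2=0$ is thus $\pm4\pi^2\lambda(t,m_1^2,m_4^2)^{-1/2}$.

The same holds for $F(x_3,x_2,x_4)$ with $m_2^2,m_3^2$. The fourfold discontinuity of $K$ around the hyperplanes $m_i^2=0$ is therefore $\pm16\pi^4\kappa$. So $\kappa$ is a linear combination of branches of $K$.
\end{proof}

\begin{lemma}\label{lem:delta}
Each element of $\Ann\kappa$ annihilates the distribution $g(x_2)\,\delta(x_4-x_2)$ near $x^o$.
\end{lemma}

\begin{proof}
Let $(x_1,x_2,x_3)$ be real and close to $(x_1^o,x_2^o,x_3^o)$. Set $p=x_1-x_2$, $q=x_3-x_2$, and take $k=x_4-x_2\in\CC^4$ as a variable. Then $t=k^2$ and
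\[
\lambda(t,m_1^2,m_4^2)=4\bigl((p\cdot k)^2-p^2k^2\bigr),\qquad
\lambda(t,m_2^2,m_3^2)=4\bigl((q\cdot k)^2-q^2k^2\bigr),
\]
while $g(x_2)^{-2}=4((p\cdot q)^2-p^2q^2)$. Let $(e,e')$ be an orthonormal basis of the plane orthogonal to $p$ and $q$, depending continuously on them. In the linear coordinates
\[
k_1=p\cdot k,\quad k_2=q\cdot k,\quad k_\pm=(e\pm ie')\cdot k,
\]
we have $k^2=n(k_1,k_2)+k_+k_-$ for some quadratic form $n$, and
\[
\rd^4k=\pm g(x_2)\,\rd k_1\wedge\rd k_2\wedge\rd k_+\wedge\rd k_-.
\]
Consider the map from $(\CC^*)^4$, with coordinates $(a,b,\mu,\rho)$, defined by
\[
k_1=\rho|p|\,\frac{a+a^{-1}}2,\quad k_2=\rho|q|\,\frac{b+b^{-1}}2,\quad k_+=\mu,\quad k_-=\frac{\rho^2-n(k_1,k_2)}\mu.
\]
The pull-back of $t$ is $\rho^2$. The two square roots in $\kappa$ become the single-valued functions $\rho|p|(a-a^{-1})$ and $\rho|q|(b-b^{-1})$. Hence the pull-back of $\kappa\,\rd^4k$ is
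\[
\pm\frac{g(x_2)}2\;\frac{\rd a}a\wedge\frac{\rd b}b\wedge\frac{\rd\mu}\mu\wedge\frac{\rd\rho}\rho.
\]
Let $\Gamma$ be the torus $|a|=|b|=2$, $|\mu|=|\rho|=1$. Its image avoids the singularities of $\kappa$. For $|\theta|=1$, the rotation $(\mu,\rho)\mapsto(\theta\mu,\theta\rho)$ preserves $\Gamma$ and the above form, and it multiplies $k$ by $\theta$. A homogeneous polynomial in $k$ of positive degree therefore integrates to zero against this form. We conclude that, for any polynomial $\chi$,
\begin{equation}\label{eq:moments}
\int_\Gamma\kappa\,\chi(x_4)\,\rd^4x_4=C\,g(x_2)\,\chi(x_2),\qquad C=\pm\tfrac12(2\pi i)^4.
\end{equation}

When $(x_1,x_2,x_3)$ varies slightly, the cycle can be kept fixed in the $x_4$-space without changing the integral. We can thus differentiate \eqref{eq:moments} under the integral sign with respect to these variables. We can also multiply by polynomials, and integrate by parts in $x_4$ since $\Gamma$ has no boundary. For any $R\in\cD$, this gives
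\[
\int_\Gamma(R\kappa)\,\chi(x_4)\,\rd^4x_4=C\,\bigl\langle R\bigl(g(x_2)\delta(x_4-x_2)\bigr),\chi\bigr\rangle,
\]
where the pairing is taken in the variable $x_4$. Now $R(g(x_2)\delta(x_4-x_2))$ is a finite sum $\sum_\beta g_\beta(x_1,x_2,x_3)\,\partial^\beta\delta(x_4-x_2)$, so it is determined by its pairings with polynomials. It thus vanishes if $R\kappa=0$.
\end{proof}

We now define, on a small ball centered at $x^o$, the holomorphic function
\begin{equation}\label{eq:v}
v=\int_0^1g\bigl(\xi x_2+(1-\xi)x_4\bigr)\,\rd\xi.
\end{equation}

\begin{lemma}\label{lem:hadamard}
As distributions near $x^o$, we have $Q(v\log t)=-16\pi^2g(x_2)\,\delta(x_4-x_2)$.
\end{lemma}

\begin{proof}
At real points, $g(y)^{-2}$ is $-4s$ times the square of the distance from $y$ to the line through $x_1$ and $x_3$. Up to a factor independent of $y$, the function $g$ is thus the Newton potential in the three directions orthogonal to this line. So $g$ is harmonic in $y$, and $\Delta_2v=0$. Moreover, $v$ satisfies Hadamard's transport equation
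\[
(x_{24}\cdot\partial_{x_2}+1)v=\int_0^1\frac{\rd}{\rd\xi}\Bigl[\xi\,g\bigl(\xi x_2+(1-\xi)x_4\bigr)\Bigr]\rd\xi=g(x_2).
\]
Since $\Delta_2\log t=4/t$ and $\partial_{x_2}\log t=2x_{24}/t$, we find $\Delta_2(v\log t)=4g(x_2)/t$. It remains to apply $\Delta_4$.
\end{proof}

Lemmas \ref{lem:laplace}, \ref{lem:kappa}, \ref{lem:delta} and \ref{lem:hadamard} show that the assumptions of the Criterion are fulfilled. At a very general point of $\{t=0\}$ close to $x^o$, a linear combination $\varphi$ of branches of $I$ thus differs from $v\log t$ by a holomorphic function.

Let us compute $v$. For $y=\xi x_2+(1-\xi)x_4$, we have
\begin{align*}
(x_1-y)^2&=\xi m_1^2+(1-\xi)m_4^2-\xi(1-\xi)t,\\
(x_3-y)^2&=\xi m_2^2+(1-\xi)m_3^2-\xi(1-\xi)t.
\end{align*}
Using $\lambda(s,a,b)=(a-b)^2-2s(a+b)+s^2$, we see that $g(y)^{-2}$ is a polynomial of degree two in $\xi$. Its leading coefficient is $r^2$, and its values at $1$ and $0$ are $r_1^2$ and $r_2^2$. If $R(\xi)$ is a square root of a quadratic polynomial with leading coefficient $r^2$, a direct differentiation gives
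\[
\frac{\rd}{\rd\xi}\log\frac{R(\xi)+R(0)+r\xi}{R(\xi)+R(0)-r\xi}=\frac r{R(\xi)}.
\]
Hence, with $r_1=1/g(x_2)$, $r_2=1/g(x_4)$ and either sign for $r$,
\begin{equation}\label{eq:vlog}
v=\frac1r\,\log\frac{r_1+r_2+r}{r_1+r_2-r}.
\end{equation}
In particular $v$ is a function of the invariants, and we can return to $\CC^6$.

On $H$, the polynomials $r_1^2$ and $r_2^2$ are irreducible and not proportional. The covering of degree four defined by $(r_1,r_2)$ is therefore connected over any dense Zariski open subset of $H$ where they do not vanish. We can thus continue \eqref{eq:vlog}, along a path in $H^o$, to the point $s=\varepsilon$ near $c$, in such a way that $r_1$ and $r_2$ have the determinations of the theorem. The sign of $r$ is at our disposal, since changing it only changes the determination of the logarithm in \eqref{eq:vlog}. Near $c$ we then have
\begin{gather*}
r_1=d_1-\frac{m_1^2+m_2^2}{d_1}\,s+O(s^2),\qquad r_2=d_2-\frac{m_3^2+m_4^2}{d_2}\,s+O(s^2),\\
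r=d_1+d_2-\frac{2t}{d_1+d_2}\,s+O(s^2).
\end{gather*}
It follows that $r_1+r_2+r$ is a unit at $c$, whereas
\[
r_1+r_2-r=s\,\Bigl(-\frac{2(m_1^2m_3^2-m_2^2m_4^2)}{d_1d_2}+\frac{2t}{d_1+d_2}+O(s)\Bigr)
\]
is $s$ times a unit. The continuation of $v$ is thus $-r^{-1}\log s$ plus a function holomorphic at $c$. Both assertions of the theorem now follow from Proposition \ref{prop:transport}, with $u=-1/r$.
\end{proof}

\appendix
\section{A reminder on the Nilsson property}\label{app:nilsson}

We recall why a convergent Feynman integral is of Nilsson class. This is classical, see \cite{Nil} and, for the present form of the argument, \cite{Bro}.

In Feynman parameters $\alpha_1,\dots,\alpha_9$, the integral \eqref{eq:I} reads
\begin{equation}\label{eq:param}
I=\int_\sigma\frac{\Omega}{\mathcal U\mathcal F},\qquad \mathcal F=\sum_{1\leq i<j\leq4}x_{ij}^2\,\mathcal F_{ij}.
\end{equation}
Here $\sigma\subset\mathbb P^8(\RR)$ is the positive simplex and $\Omega$ is the standard projective volume form. The polynomials $\mathcal U$ and $\mathcal F_{ij}$ are homogeneous of degrees $4$ and $5$ in the $\alpha_e$, with nonnegative coefficients. Since \eqref{eq:param} converges for one set of positive values of the six invariants, it converges for all of them. The Newton polytope of $\mathcal U\mathcal F$ does not depend on these values.

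Let $W$ be a smooth projective toric variety whose fan refines the normal fan of this polytope, let $E$ be its boundary divisor, and let $S$ be the strict transform of $\{\mathcal U\mathcal F=0\}$. By positivity of the coefficients, $S$ does not meet the closure of the positive orthant in $W$. By convergence, the integrand has no pole along a component of $E$. So $I$ is a period of $H^8(W\smallsetminus S,E\smallsetminus S)$. Over a dense Zariski open subset of $\CC^6$, these spaces form a local system, whose Gauss--Manin connection has regular singularities \cite{Del}. Its periods are therefore of Nilsson class.

\section{A reminder on the ordinary Steinmann relation}\label{app:ordinary}

This appendix is not used in the proof of Theorem \ref{th:main}. It shows that the failure does not occur on the physical sheet.

\begin{proposition}
Let the $m_i^2$ be positive and general. The branch \eqref{eq:param} of $I$ satisfies $(\rT_s-\id)(\rT_t-\id)I=0$.
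\end{proposition}

\begin{proof}
Write $\mathcal F=\mathcal F_0(1+sa+tb)$, with $\mathcal F_0=\sum_im_i^2\mathcal F_{i,i+1}$, $a=\mathcal F_{13}/\mathcal F_0$ and $b=\mathcal F_{24}/\mathcal F_0$. The quotients $\mathcal F_{ij}/\mathcal U$ are the effective conductances between the boundary nodes $x_i$ of the dual network, whose edges have conductances $\alpha_e$. This network is planar in a disc, so its circular minors are nonnegative \cite{CIM}. In particular $\mathcal F_{13}\mathcal F_{24}\leq\mathcal F_{12}\mathcal F_{34}$ on $\sigma$, hence $ab\leq C$ for some constant $C$.

For $s>0$, the contribution of $\{b<1\}$ to \eqref{eq:param} is holomorphic at $t=0$. The contribution of $\{b\geq1\}$ has, with respect to $t$, the Mellin transform
\[
\frac\pi{\sin\pi\omega}\int_{b\geq1}(1+sa)^{\omega-1}\,b^{-\omega}\,\frac\Omega{\mathcal U\mathcal F_0}.
\]
On this domain, $a\leq C$ and $1/b\leq1$. By resolution of singularities, as in \cite{Ati}, we can assume that $a$ is analytic and that $1/b$ and the volume form are monomials up to units. The integral then converges for $\operatorname{Re}\omega$ close to $1$. It extends meromorphically in $\omega$, with poles independent of $s$, and holomorphically in the disc $|s|<1/C$. Its polar parts give the coefficients of the expansion of this contribution at $t=0$. The coefficients of the non-holomorphic terms in the expansion of $I$ are thus holomorphic at $s=0$, so that $\rT_s$ fixes $(\rT_t-\id)I$.
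\end{proof}

\end{document}
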